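\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\operatorname{Prob}}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The shared directional multichannel]{Polynomially many receivers
suffice for the shared directional multichannel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Moitra and Sudakov proved that, on the shared directional
multichannel of Birk, Linial and Meshulam, $N$ stations can each send a
message to each of $N$ other stations in $N^{1+\varepsilon}$ rounds.
Their schedule uses $2^{O(1/\varepsilon)}$ receivers per station.
We show that $O(\varepsilon^{-3})$ receivers are enough. The proof rests on
a colouring of the integers built from randomly placed spheres at many
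scales. It also gives injective-in-each-variable maps
$[N]^2\to[N^{1+\varepsilon}]$ whose graph has number-on-the-forehead
complexity $O(\log(1/\varepsilon))$, in place of $O(1/\varepsilon)$.
\end{abstract}
\maketitle

\section{Introduction}

Ruzsa and Szemer\'edi~\cite{rs} used Behrend's progression-free
sets~\cite{be} to construct graphs with $N^{2-o(1)}$ edges which split
into $O(N)$ induced matchings. Birk, Linial and Meshulam~\cite{blm} met a
more demanding version of this problem in the design of networks.
Each of $N$ transmitting stations has a message for each of $N$ receiving
stations, and every receiving station owns $C$ receivers. The wiring
divides the edges of $K_{N,N}$ into $C$ graphs. A set of messages carried by
one of these graphs can be sent in a single round, without interference, when
it is an induced matching of that graph. The problem is to estimate the
least possible number of rounds, which we denote by $t(N,C)$. It
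lies between $N$ and $N^2$.

The schedules of~\cite{blm} gain a factor $N^{o(1)}$ over the trivial one.
Alon, Moitra and Sudakov~\cite{ams} showed that two receivers already gain a
power of $N$, and that $O(N^{1+\varepsilon})$ rounds can be reached with a
number of receivers depending only on $\varepsilon$. This number is
$2^{O(1/\varepsilon)}$, both in their construction and in the later one
of Linial, Pitassi and Shraibman (see~\cite{lps}, 3.1.1). Together with the
lower bound recalled in~\ref{lower}, this gives, for fixed $C\geq2$ and large $N$,
$$\tfrac13\,N^{1+1/(2^C-1)}\ \leq\ t(N,C)\ \leq\ N^{1+O(1/\log C)}.$$
These bounds leave open whether the number of receivers has to be
exponential in $1/\varepsilon$, or whether a polynomial number suffices.
We settle this question (theorem~\ref{main}):
\begin{equation}\label{eqmain}
t(N,C)\ \leq\ N^{1+51\,C^{-1/3}}\qquad\mbox{for all $C\geq1$ and $N\geq C^C$.}
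\end{equation}
We do not determine the exact dependence on $C$: the lower bound is
unchanged.

The exponential in the earlier constructions has a simple origin. They identify
the stations with the points of a box $[m]^d$ and, following Behrend, use
the fact that the midpoint of a chord of a sphere lies inside the sphere.
A factor $2^{O(d)}$ is lost on the way, so $m$ has to be
exponential in $1/\varepsilon$. A sphere as large as the box is then almost
flat along short chords, and telling their midpoints from their ends costs a
power of $m$ in receivers.

We test each chord against spheres adapted to its length. For every
dyadic range of lengths we throw centres at random into $\R^d$, and give
them random labels. Almost every point is at nearly the same distance from
its nearest centre. If two such points are close and their centres carry the
same label, then they have the same centre, and their midpoint is
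unusually near to it. What makes this affordable is the number of
labels. They only have to distinguish the centres which are almost nearest to
a given point, and so all the scales together cost a factor $2^{O(d)}$.
The outcome is a statement about integers (theorem~\ref{colouring}), from
which the schedule is read off.

Several ingredients come from earlier work. The combination of Behrend's
argument with concentration of measure is due to Fox and Loh~\cite{fl}, and is
the basis of~\cite{ams}. Random balls are used to hash nearby points
by Andoni and Indyk~\cite{ai}, and unions of many randomly placed annuli appear in
Green's work on van der Waerden numbers~\cite{gr}. Covering by random copies
of one good set, and the passage from progressions to protocols,
go back to Chandra, Furst and Lipton~\cite{cfl}.

Section~\ref{secback} contains the definitions and the known lower bound.
Chords of one length are treated in section~\ref{secone}. In
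section~\ref{seccol} we put the scales together and colour the integers.
The bound (\ref{eqmain}) is proved in section~\ref{secmain}, and
section~\ref{secnof} translates it into communication complexity.

\section{Background}\label{secback}

\subsection{Notations}
We set $[n]:=\{0,1,\ldots,n-1\}$. The Euclidean norm on $\R^d$ is
denoted by $|\cdot|$, and all balls are closed. We write $\log$ for
the natural logarithm.

\subsection{Schedules}\label{defsched}
A {\em schedule} for $N$ stations with $C$ receivers consists of a map
$\rho:[N]\times[N]\to[C]$ and a partition of $[N]\times[N]$ into {\em rounds},
subject to the following condition. On each round $\rho$ takes a
constant value $c$, called the receiver of the round, and
\begin{equation}\label{eqinduced}
\rho(x,y')\neq c\quad\mbox{for any two distinct pairs $(x,y)$, $(x',y')$
of the round.}
\end{equation}
Condition (\ref{eqinduced}) forces $x\neq x'$ and $y\neq y'$. It thus says
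exactly that the round is an induced matching of the bipartite graph
$\rho^{-1}(c)$. We define $t(N,C)$ to be the least number of rounds in such a
schedule. Pairs with the same first coordinate lie in different rounds, and
one may always use rounds with one element. Hence $N\leq t(N,C)\leq N^2$.

\subsection{The lower bound}\label{lower}
The next lemma is not new (see~\cite{ams}, and compare with~\cite{gs}).
It serves only for comparison, and we include its short proof.

\begin{lem}
One has $t(N,C)\geq\frac13N^{1+1/(2^C-1)}$.
\end{lem}
\begin{proof}
Consider a schedule with $t$ rounds. Starting from $X_0=Y_0=[N]$, we build
sets $X_i,Y_i$ of the same size $n_i\geq1$ such that $\rho$ takes at most
$C-i$ values on $X_i\times Y_i$. Some round has $k\geq n_i^2/t$ pairs in
$X_i\times Y_i$. If $k\geq2$, let $X_{i+1}$ consist of the first coordinates of
$\lfloor k/2\rfloor$ of these pairs, and $Y_{i+1}$ of the second coordinates of
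$\lfloor k/2\rfloor$ others. By (\ref{eqinduced}) the receiver of this round does
not occur on $X_{i+1}\times Y_{i+1}$. Moreover $n_{i+1}\geq n_i^2/(3t)$.

The process stops at some $i\leq C-1$, and then $n_i^2\leq t$. Since $N<3t$,
we get $(N/3t)^{2^C}\leq(n_i/3t)^2\leq1/(3t)$, which is the assertion.
\end{proof}

\subsection{Poisson processes}\label{poisson}
We use the homogeneous Poisson process in $\R^d$ (see~\cite{ki}, chapter 2),
with intensity equal to the inverse of the volume of the unit ball.
It is a random locally finite subset $P$ of $\R^d$. The only property we need
is that the number $Z$ of points of $P$ in a given ball of radius $s$ has the
Poisson distribution with mean $s^d$. In particular
\begin{equation}\label{eqpoisson}
\Prob(Z\geq1)\leq s^d,\qquad \Prob(Z=0)=e^{-s^d},\qquad
\mathbb E\binom Z2=\frac{s^{2d}}2.
\end{equation}

\section{Separation at one scale}\label{secone}

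Here we deal with the chords whose length is known up to a factor two.

\subsection{Labelled sets}\label{deflab}
A {\em labelled set} is a pair $(T,\lambda)$, where $T$ is a finite subset of
$\R^d$ and $\lambda$ is a map defined on $T$. We say that it
{\em separates} two distinct points $w,w'\in T$ if
$$\lambda(w)\neq\lambda(w')\qquad\mbox{or}\qquad\frac{w+w'}2\notin T.$$

The {\em intersection} of labelled sets
$(T_1,\lambda_1),\ldots,(T_k,\lambda_k)$ is the set $\bigcap_jT_j$,
labelled by $w\mapsto(\lambda_1(w),\ldots,\lambda_k(w))$.
Two points of $\bigcap_jT_j$ which are separated by one of the
$(T_j,\lambda_j)$ are separated by the intersection.

\subsection{}\label{onescale}
\begin{lem}
Let $W$ be a finite subset of $\R^d$, let $r>0$ and $0<\eta\leq1$, and set
$M:=\lceil e^{7\eta d}\rceil$. There is a random labelled set $(T,\lambda)$,
with $T\subset W$ and $\lambda:T\to[M]$, such that
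\begin{enumerate}
\item[(i)] $\Prob(w\notin T)\leq3e^{-\eta^2d/16}$ for every $w\in W$;
\item[(ii)] $(T,\lambda)$ separates all $w,w'\in T$ with
$r\leq|w-w'|\leq2r$.
\end{enumerate}
\end{lem}
\begin{proof}
After a dilation we may assume that $r=\eta$. Set $\tau:=\eta^2/16$, so that
$\tau\leq\eta$. Take $P$ as in~\ref{poisson}, and give its points
independent labels, uniformly distributed in $[M]$. Let $T$ be the set of
those $w\in W$ which satisfy the following conditions:
\begin{enumerate}
\item[(a)] no point of $P$ is at distance $\leq1-\tau$ from $w$;
\item[(b)] some point of $P$ is at distance $\leq1+\tau$ from $w$;
\item[(c)] the points of $P$ at distance $\leq1+3\eta$ from $w$ have
pairwise distinct labels.
\end{enumerate}
For $w\in T$, let $p(w)$ be the point with the smallest label among the points
of $P$ at distance $\leq1+\tau$ from $w$. It exists by (b) and is unique by (c).
Define $\lambda(w)$ to be its label.

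Fix $w\in W$. By (\ref{eqpoisson}), the probabilities that (a), (b), (c)
fail are at most, respectively,
$$(1-\tau)^d\leq e^{-\tau d},\qquad
e^{-(1+\tau)^d}\leq e^{-\tau d},\qquad
\frac{(1+3\eta)^{2d}}{2M}\leq e^{-\eta d}\leq e^{-\tau d}.$$
This gives (i).

Now let $w,w'\in T$ satisfy $\eta\leq|w-w'|\leq2\eta$ and
$\lambda(w)=\lambda(w')$. One has
$$|p(w')-w|\leq1+\tau+2\eta\leq1+3\eta.$$
As $p(w)$ and $p(w')$ have the same label, condition (c) at $w$ shows that
they are one and the same point $p$. By the parallelogram law,
\begin{align*}
\Bigl|\frac{w+w'}2-p\Bigr|^2
&=\frac{|w-p|^2+|w'-p|^2}2-\frac{|w-w'|^2}4\\
&\leq(1+\tau)^2-4\tau=(1-\tau)^2.
\end{align*}
The midpoint therefore violates (a), and does not belong to $T$. This
proves (ii).
\end{proof}

\subsubsection{}
\begin{rem}
We do not ask that any two centres whose balls meet have different labels.
A ball of radius about $1$ meets about $2^d$ others, which is far too many.
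Instead, condition (c) discards the few points at which an ambiguity occurs.
This is why $e^{O(\eta d)}$ labels suffice.
\end{rem}

\section{The colouring theorem}\label{seccol}

We now treat all the chords of a box at once, and then pass to the
integers. Throughout this section $J\geq1$ and $d$ are integers such that
\begin{equation}\label{eqd}
d\geq32J^2\log(3J),
\end{equation}
and $W:=[2^J]^d\subset\Z^d$.

\subsection{Short chords}\label{short}
\begin{lem}
There is a map $\kappa:W\to[5^d]$ such that $\kappa(w)\neq\kappa(w')$
whenever $0<|w-w'|\leq\sqrt d$.
\end{lem}
\begin{proof}
One has $\sum_{k\in\Z}e^{-k^2}<1.8$. Hence the number of $v\in\Z^d$ with
$|v|^2\leq d$ is at most
$$\sum_{v\in\Z^d}e^{d-|v|^2}\leq(1.8\,e)^d<5^d.$$
The graph joining distinct points of $W$ at distance $\leq\sqrt d$ thus has
maximal degree less than $5^d$, and we colour it greedily.
\end{proof}

\subsection{All chords}\label{allscales}
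\begin{prop}
There is a random labelled set $(T,\lambda)$ with $T\subset W$ such that
\begin{enumerate}
\item[(i)] $\Prob(w\notin T)\leq e^{-d/(32J^2)}$ for every $w\in W$;
\item[(ii)] $(T,\lambda)$ separates any two distinct points of $T$;
\item[(iii)] $\lambda$ takes at most $2^J(5e^7)^d$ values.
\end{enumerate}
\end{prop}
\begin{proof}
For each $j\in[J]$, let $(T_j,\lambda_j)$ be given by lemma~\ref{onescale}
with $r=2^j\sqrt d$ and $\eta=1/J$. Let $(T,\lambda)$ be the intersection
(see~\ref{deflab}) of these $J$ labelled sets and of the labelled set
$(W,\kappa)$ of lemma~\ref{short}.

By (\ref{eqd}), for every $w\in W$,
$$\Prob(w\notin T)\leq3J\,e^{-d/(16J^2)}\leq e^{-d/(32J^2)}.$$

Take distinct $w,w'\in T$. If $|w-w'|\leq\sqrt d$, they are separated by
$(W,\kappa)$. Otherwise, since $|w-w'|<2^J\sqrt d$, there is $j\in[J]$ with
$2^j\sqrt d\leq|w-w'|\leq2^{j+1}\sqrt d$, and they are separated by
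$(T_j,\lambda_j)$. This gives (ii).

Finally, each $\lambda_j$ takes at most
$\lceil e^{7d/J}\rceil\leq2e^{7d/J}$ values, and $\kappa$ at most $5^d$.
This gives (iii).
\end{proof}

\subsection{}\label{colouring}
\begin{thm}
Assume (\ref{eqd}). There are a colouring $\chi:[2^{Jd}]\to[32J^3]$ and a
partition of $[2^{Jd}]$ into at most $2^{14d}$ classes with the following
property. If $a,b$ are distinct elements of the same class, then $a+b$ is even
and
$$\chi(a)=\chi(b)\neq\chi\Bigl(\frac{a+b}2\Bigr).$$
\end{thm}
\begin{proof}
Take independent copies $(T^c,\lambda^c)$, $c\in[32J^3]$, of the random
labelled set of proposition~\ref{allscales}. A given $w\in W$ lies in none of the
$T^c$ with probability at most $e^{-Jd}$. Since $W$ has $2^{Jd}<e^{Jd}$
elements, we may fix an outcome in which the $T^c$ cover $W$.

For $a\in[2^{Jd}]$, let $w(a)\in W$ be the vector of the digits of $a$ in
base $2^J$. Let $\chi(a)$ be the least $c$ such that $w(a)\in T^c$.
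The classes are the non-empty fibres of the map
$$a\longmapsto\bigl(\chi(a),\ \lambda^{\chi(a)}(w(a)),\ w(a)\bmod2\bigr).$$
Their number is at most $32J^3\,2^J\,(10e^7)^d$. One has $10e^7<2^{13.5}$, and
(\ref{eqd}) gives $32J^3\,2^J\leq2^{5+4J}\leq2^{16J^2}\leq2^{d/2}$. So there
are at most $2^{14d}$ classes.

Let $a\neq b$ lie in the same class, and set $c:=\chi(a)=\chi(b)$. Since
$w(a)\equiv w(b)\pmod2$, the vector $u:=(w(a)+w(b))/2$ belongs to $W$.
It follows that $(a+b)/2$ is an integer, with vector of digits $u$. The points
$w(a)$, $w(b)$ of $T^c$ are distinct and have the same label. By
proposition~\ref{allscales} (ii), $u\notin T^c$. Therefore
$\chi((a+b)/2)\neq c$.
\end{proof}

\section{The scheduling theorem}\label{secmain}

In the schedule below the receiver of a pair $(x,y)$ depends only on $x-y$,
and $x+y$ is constant on each round.

\subsection{}\label{sched}
\begin{lem}
Assume (\ref{eqd}) and $2N\leq2^{Jd}$. Then $t(N,32J^3)\leq2N\cdot2^{14d}$.
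\end{lem}
\begin{proof}
Take $\chi$ and the classes from theorem~\ref{colouring}. For $x,y\in[N]$
set
$$a(x,y):=x-y+N-1\in[2^{Jd}],\qquad\rho(x,y):=\chi\bigl(a(x,y)\bigr).$$
Put two pairs in the same round when they have the same sum $x+y$ and their
numbers $a(x,y)$ lie in the same class. There are at most $2N\cdot2^{14d}$ rounds,
and $\rho$ is constant on each of them.

Let $(x,y)$, $(x',y')$ be distinct pairs of a round. Having the same sum, they
have different differences, so $a(x,y)\neq a(x',y')$. Moreover
$x-y'=x'-y$, whence
$$a(x,y')=\frac{a(x,y)+a(x',y')}2.$$
Theorem~\ref{colouring} now gives $\rho(x,y')\neq\rho(x,y)$, which is
(\ref{eqinduced}).
\end{proof}

\subsection{}\label{main}
\begin{thm}
For all integers $C\geq1$ and $N\geq C^C$ one has
$$t(N,C)\leq N^{1+51\,C^{-1/3}}.$$
In particular, for $0<\varepsilon\leq1$ and all sufficiently large $N$, there is a
schedule with $\lceil(51/\varepsilon)^3\rceil$ receivers and at most
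$N^{1+\varepsilon}$ rounds.
\end{thm}
\begin{proof}
Set $\xi:=(C/32)^{1/3}$ and $J:=\lfloor\xi\rfloor$. Since
$16\cdot32^{1/3}<51$, it is enough to prove that $t(N,C)\leq N^{1+16/\xi}$.
If $\xi\leq16$, this follows from $t(N,C)\leq N^2$. We may therefore assume
that $J\geq16$. Then $\xi<J+1\leq16J/15$, so that $15/J\leq16/\xi$.

Take $d:=\lceil\log_2(2N)/J\rceil$. Thus $2N\leq2^{Jd}$. As
$C\geq32J^3\geq3J$, the hypothesis on $N$ yields
\begin{equation}\label{eqN}
\log_2N\geq C\log_2C\geq32J^3\log(3J).
\end{equation}
Hence (\ref{eqd}) holds. By lemma~\ref{sched},
$$t(N,C)\leq t(N,32J^3)\leq2N\cdot2^{14}(2N)^{14/J}\leq2^{16}N^{1+14/J}.$$
By (\ref{eqN}) one has $2^{16}\leq N^{1/J}$. So
$t(N,C)\leq N^{1+15/J}\leq N^{1+16/\xi}$.
\end{proof}

\subsubsection{}
\begin{rem}
Let $C(\varepsilon)$ be the least $C$ such that
$t(N,C)\leq N^{1+\varepsilon}$ for all large $N$. For $0<\varepsilon\leq1$,
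lemma~\ref{lower} and theorem~\ref{main} give
$$\log_2(1+1/\varepsilon)\leq C(\varepsilon)\leq\lceil(51/\varepsilon)^3\rceil.$$
We do not know whether a power of $1/\varepsilon$ is also a lower bound.
The constant $51$ has not been optimized, and for small $C$ the schedules
of~\cite{ams} are better than ours.
\end{rem}

\section{Linjections of small communication complexity}\label{secnof}

Schedules and protocols are related as explained in~\cite{lps}, 3.1.1. We
write out the direction we need.

\subsection{}
Following~\cite{lps}, a map $A:[N]^{k-1}\to Z$ is called a {\em linjection}
if it is injective in each variable when the other variables are fixed.
In the associated number-on-the-forehead problem, $k$ players have to decide
whether $A(x_1,\ldots,x_{k-1})=z$. Each of the $k$ inputs is hidden from
one player and seen by all the others. The players communicate by broadcasting
bits. The schedules with $2^{O(1/\varepsilon)}$ receivers give linjections
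with $|Z|\leq N^{1+\varepsilon}$ for which $O(1/\varepsilon)$ bits are enough.

\subsection{}
\begin{cor}
Let $k\geq3$ and $0<\varepsilon\leq1$. For all sufficiently large $N$ there is a
linjection $A:[N]^{k-1}\to Z$, with $|Z|\leq N^{1+\varepsilon}$, whose
number-on-the-forehead problem has a deterministic protocol using at most
$3\log_2(1/\varepsilon)+22$ bits.
\end{cor}
\begin{proof}
Take the schedule of theorem~\ref{main} with
$C=\lceil(51/\varepsilon)^3\rceil$, and let $Z$ be its set of rounds.
Write $x:=x_1$ and $y:=(x_2+\cdots+x_{k-1})\bmod N$. Define
$A(x_1,\ldots,x_{k-1})$ to be the round containing $(x,y)$. Since rounds are
matchings, $A$ is a linjection.

The player who does not see $z$ announces $c:=\rho(x,y)$. The player who does
not see $x_2$ knows $x$ and $z$, and says whether the round $z$ has
receiver $c$ and contains a pair $(x,y')$. The player who does not see
$x_1$ knows $y$ and $z$, and says whether $z$ contains a pair $(x',y)$. The players
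accept if both answers are positive.

If $(x,y)\in z$, they accept. Conversely, assume that they accept. If the pairs
$(x,y')$ and $(x',y)$ of $z$ were distinct, (\ref{eqinduced}) would give
$\rho(x,y)\neq c$. So they coincide, and $(x,y)\in z$. The number of bits used
is $\lceil\log_2C\rceil+2\leq3\log_2(1/\varepsilon)+22$.
\end{proof}

\end{document}
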